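\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\e}{\varepsilon}
\newcommand{\ent}{\mathfrak s}
\newcommand{\HH}{\mathsf H}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\dist}{dist}

\title[Microscopic large deviations for boundary driven exclusion]
{Large deviations at the microscopic level for the boundary driven
symmetric simple exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dynamical large deviation principle for the boundary driven
symmetric simple exclusion process concerns the coarse grained density.
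We prove that, in any dimension, its rate function also determines the
probability of each microscopic configuration. The probability of going
from $\eta$ to $\xi$ in a macroscopic time $t$ is
$\exp\{-N^dV_t(\eta,\xi)+o(N^d)\}$, where $V_t$ is the macroscopic
transition cost evaluated on the step functions defined by $\eta$ and
$\xi$. The estimate is uniform in $\eta$, $\xi$ and $t\in[t_0,\infty]$.
We deduce a dynamical large deviation principle for the local empirical
field. Its rate function is the usual one plus a sum, over instants of
time, of specific relative entropies with respect to local equilibrium.
\end{abstract}

\maketitle

\section{Introduction}

A lattice gas in contact with reservoirs at different densities is not
reversible, and its fluctuations have to be obtained from the dynamics.
For the one dimensional symmetric simple exclusion process this was done
by Bertini, De Sole, Gabrielli, Jona--Lasinio and Landim \cite{BDGJL}.
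Extending \cite{KOV}, they proved a large deviation principle for the
trajectory of the empirical density. They also identified the associated
quasi potential with the functional of Derrida, Lebowitz and Speer
\cite{DLS}. By \cite{BG}, the quasi potential is the rate function of
the invariant measure. These results were later extended to arbitrary
initial profiles and weak asymmetry \cite{BLM}, to higher dimensions
\cite{FLM,F}, and to weak contact with the reservoirs \cite{FGLN}.

All these theorems describe the density averaged over macroscopic
regions. In equilibrium one knows much more. The Gibbs formula gives the
weight of each configuration, and the statistics of all local patterns
satisfy a large deviation principle \cite{C,FO,O}. Out of equilibrium,
local patterns enter the theory through the super--exponential estimate.
That estimate is integrated in time, so it gives no information at a
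given instant. The results at a fixed time that we know of are of a
different kind. Kosygina \cite{K} proved the convergence of the specific
entropy along the typical evolution, and Landim \cite{La} obtained
Gaussian bounds for a fixed number of particles. The entropy of one
dimensional stationary states, and the related strong forms of local
equilibrium, were studied in \cite{Ba,DLS2,BeL,BGL}.

\medskip
In this paper we prove the dynamical large deviation principle at the
resolution of single configurations, in every dimension and for
arbitrary smooth reservoir densities. The first theorem gives the
exponential asymptotics of every entry of the transition matrix,
uniformly up to infinite time. The second is a large deviation principle
for the density trajectory together with the local empirical field. It
shows that local equilibrium can be violated at speed $N^d$, but only at
countably many instants. Each violation costs exactly its specific
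relative entropy, and these costs add to the macroscopic one. The known
principle for the density is an input of our proof, and is the first
marginal of the new one.

The lower bound on the transition probabilities rests on the negative
dependence of the exclusion process \cite{BBL,W}. We use it through a
continuous time version of the capacity inequalities for stable
polynomials \cite{AG,GL}. The Hamiltonian that appears is the one of the
large spin limit, see \cite{GS}. For the upper bound we show that, just
before reaching a prescribed configuration, the conditioned process has
almost the largest entropy compatible with the final profile. As in
\cite{K}, entropy is controlled by a logarithmic Sobolev inequality.
Here the size of the boxes has to be tuned to the remaining time.

\section{Notation and results}

Fix $d\ge1$ and let $\Lambda=(-1,1)\times\bb T^{d-1}$, where $\bb T$ is
the unit torus. Set
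$\Lambda_N=\{-N+1,\dots,N-1\}\times(\bb Z/N\bb Z)^{d-1}$,
$\Gamma_N=\{x\in\Lambda_N:|x_1|=N-1\}$ and
$\Sigma_N=\{0,1\}^{\Lambda_N}$. The reservoir densities are the boundary
values of a smooth function $b:\bar\Lambda\to(0,1)$, which we take
independent of $u_1$ near $\partial\Lambda$. Write $b_x=b(x/N)$. The
process $\eta_t$ has generator
\begin{align*}
L_Nf(\eta)={}&\frac{N^2}2\sum_{\{x,y\}}
 \big[f(\sigma^{x,y}\eta)-f(\eta)\big]\\
&+\frac{N^2}2\sum_{x\in\Gamma_N}
 \big[b_x(1-\eta_x)+(1-b_x)\eta_x\big]\big[f(\sigma^x\eta)-f(\eta)\big].
\end{align*}
The first sum runs over the nearest neighbor bonds of $\Lambda_N$. The
map $\sigma^{x,y}$ exchanges the occupations of $x$ and $y$, and
$\sigma^x$ flips the one of $x$. The boundary rates are normalized as in
\cite{BLM,FLM}; for those of \cite{BDGJL} see Remark \ref{r:rates}. We
denote by $\bb P_\eta$ the law of the process started from $\eta$, by
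$\mu^N$ its invariant measure, and set
$$
p_t(\eta,\xi)=\bb P_\eta[\eta_t=\xi],\qquad p_\infty(\eta,\xi)=\mu^N(\xi).
$$

Let $\mc M$ be the set of measurable $\rho:\Lambda\to[0,1]$ with the
weak topology. It is compact, and we fix a metric $\dist$ on it. For
$\alpha\in[0,1]^{\Lambda_N}$, let $\pi^N(\alpha)\in\mc M$ be equal to
$\alpha_x$ on the cube of side $1/N$ centered at $x/N$, and to zero
outside these cubes. A sequence $\eta^N$ is \emph{associated} to $\gamma$
if $\pi^N(\eta^N)\to\gamma$. We write $\pi^N_t=\pi^N(\eta_t)$, and
$\pi^N$ for this trajectory, an element of $D=D([0,T],\mc M)$.

Let $\chi(a)=a(1-a)$, and let $\langle\cdot,\cdot\rangle$ be the inner
product of $L^2(\Lambda)$. For $G\in C^{1,2}([0,T]\times\bar\Lambda)$
vanishing on $\partial\Lambda$, put
\begin{align*}
J_G(\pi)={}&\langle\pi_T,G_T\rangle-\langle\gamma,G_0\rangle
 -\int_0^T\!dt\,\langle\pi_t,\partial_tG_t+\tfrac12\Delta G_t\rangle\\
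&+\frac12\int_0^T\!dt\int_{\partial\Lambda}b\,\partial_nG_t
 -\frac12\int_0^T\!dt\,\langle\chi(\pi_t),|\nabla G_t|^2\rangle .
\end{align*}
Set $I_T(\pi|\gamma)=\sup_GJ_G(\pi)$ if
$\nabla\pi\in L^2([0,T]\times\Lambda)$, and $I_T(\pi|\gamma)=\infty$
otherwise. The following is proved in \cite{BLM} for $d=1$ and in
\cite[Sections 2 and 4]{FLM} for $d\ge2$.

\begin{theorem}\label{t:known}
Let $\eta^N$ be associated to $\gamma\in\mc M$. Under $\bb P_{\eta^N}$,
$\pi^N$ satisfies a large deviation principle on $D$ with speed $N^d$
and rate function $I_T(\cdot|\gamma)$, which has compact level sets. A
path of finite cost is continuous, starts at $\gamma$, has trace $b$ on
$\partial\Lambda$ for almost every time, and satisfies
$\mc Q(\pi):=\int_0^T\!\int_\Lambda|\nabla\pi|^2/\chi(\pi)<\infty$.
\end{theorem}

We also use two standard properties of $I_T$. It is additive over
consecutive time intervals. It vanishes only on the solution of
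$\partial_t\pi=\frac12\Delta\pi$ with boundary value $b$, which we call
the heat flow. Let $\bar\rho$ be the stationary solution. The transition
cost and the quasi potential are
$$
V_t(\gamma,\rho)=\inf\{I_t(\pi|\gamma):\pi_t=\rho\},\qquad
V(\rho)=\inf_{t>0}V_t(\bar\rho,\rho),
$$
and we set $V_\infty(\gamma,\rho)=V(\rho)$. Finally, let
$$
\ent(a)=-a\log a-(1-a)\log(1-a),\qquad
\mc B(\rho)=\int_\Lambda\ent(\rho(u))\,du .
$$
The entropy $\mc B$ is concave and upper semi continuous on $\mc M$. It
vanishes on the profiles $\pi^N(\xi)$, $\xi\in\Sigma_N$.

\begin{theorem}\label{t:local}
The function $U_t(\gamma,\rho):=V_t(\gamma,\rho)+\mc B(\rho)$ is finite
and continuous on $(0,\infty]\times\mc M\times\mc M$. For each $t_0>0$,
\begin{equation}\label{local}
\lim_{N\to\infty}\ \sup_{t_0\le t\le\infty}\ \max_{\eta,\xi\in\Sigma_N}
\Big|\frac1{N^d}\log p_t(\eta,\xi)
+V_t\big(\pi^N(\eta),\pi^N(\xi)\big)\Big|=0 .
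\end{equation}
\end{theorem}

We may replace $V_t$ by $U_t$ in \eqref{local}. Thus configurations with
close profiles have the same probability up to a factor $e^{o(N^d)}$,
however different their microscopic structure. The proof gives no rate
of convergence.

\medskip
We now introduce the local empirical field. Extend $\eta\in\Sigma_N$ to
$\bb Z^d$, periodically in the last $d-1$ coordinates and by zero for
$|x_1|\ge N$. With $\tau_x$ the translations, set
$$
R^N(\eta)=\frac1{N^d}\sum_{x\in\Lambda_N}\delta_{(x/N,\tau_x\eta)},
\qquad R^N_t=R^N(\eta_t).
$$
This is an element of the compact space $\mc R$ of positive measures on
$\bar\Lambda\times\{0,1\}^{\bb Z^d}$ with mass at most $2$. Let
$\mc R_0$ be the set of measures $du\,R_u(d\zeta)$ in which the $R_u$
are translation invariant probabilities, and let $\rho_R(u)$ be the
density of $R_u$. Denote by $\nu_a$ the Bernoulli measure of density
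$a$, by $\ent(R_u)$ the entropy per site of $R_u$, and by
$\mathsf h(\cdot|\cdot)$ the relative entropy per site. If $R\in\mc R_0$
and $\rho_R=\rho$, define
$$
\mc D(R|\rho)=\int_\Lambda\mathsf h(R_u|\nu_{\rho(u)})\,du
=\mc B(\rho)-\int_\Lambda\ent(R_u)\,du .
$$
Otherwise set $\mc D(R|\rho)=\infty$. This functional vanishes only at
the local equilibrium $du\,\nu_{\rho(u)}$.

\begin{theorem}\label{t:field}
Let $\eta^N$ be associated to $\gamma\in\mc M$. The following large
deviation principles hold with speed $N^d$, and their rate functions
have compact level sets.

{\rm(a)} Let $0<t_1<\dots<t_k\le T$, and let $t_i^N\to t_i$ in $(0,T]$.
Under $\bb P_{\eta^N}$, the vector
$(\pi^N,R^N_{t_1^N},\dots,R^N_{t_k^N})\in D\times\mc R^k$ has rate
function
$$
I_T(\pi|\gamma)+\sum_{i=1}^k\mc D(R_i|\pi_{t_i}).
$$

{\rm(b)} Let $\xi^N$ be associated to $\rho$. Under
$\bb P_{\eta^N}[\,\cdot\,|\eta_T=\xi^N]$, the path $\pi^N$ has rate
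function $I_T(\pi|\gamma)-V_T(\gamma,\rho)$ if $\pi_T=\rho$, and
$\infty$ otherwise.
\end{theorem}

By (a) and the Dawson--G\"artner theorem \cite{DZ}, the pair
$(\pi^N,(R^N_t)_{0<t\le T})$ satisfies a large deviation principle in
the product topology, with rate function
$$
I_T(\pi|\gamma)+\sum_{0<t\le T}\mc D(R_t|\pi_t).
$$
When this is finite, local equilibrium holds outside a countable set of
times. The same costs govern observables that are monitored continuously
in time.

\begin{corollary}\label{c:sup}
Let $\eta^N$ be associated to $\gamma$, let $\Phi_0\in C_b(D)$ and
$\Phi_1,\dots,\Phi_k\in C(\mc R)$, and let
$\mc J_1,\dots,\mc J_k\subset(0,T]$ be disjoint compact intervals. Then
\begin{align*}
&\lim_{N\to\infty}\frac1{N^d}\log\bb E_{\eta^N}\exp\Big\{N^d\Big[
\Phi_0(\pi^N)+\sum_i\sup_{t\in\mc J_i}\Phi_i(R^N_t)\Big]\Big\}\\
&\quad=\sup_{\pi\in D}\Big\{\Phi_0(\pi)-I_T(\pi|\gamma)
+\sum_i\sup_{t\in\mc J_i}\sup_{R\in\mc R}
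\big[\Phi_i(R)-\mc D(R|\pi_t)\big]\Big\}.
\end{align*}
\end{corollary}

We can also say exactly which time averages give a super--exponential
estimate. Cut $\Lambda$ into cubes of side $1/n$. Let $B$ range over the
corresponding blocks of $\Lambda_N$, and let $\xi_B$ be the mean of
$\xi$ on $B$. For a cylinder function $\Psi$, put
$$
Z_{N,n}(\xi)=\frac1{N^d}\sum_B\Big|\sum_{x\in B}
\big[\Psi(\tau_x\xi)-\nu_{\xi_B}(\Psi)\big]\Big| .
$$

\begin{corollary}\label{c:super}
Let $\kappa$ be a probability on $[0,T]$ without atoms. For each $a>0$,
$$
\lim_{n\to\infty}\limsup_{N\to\infty}\frac1{N^d}\log\max_\eta
\bb P_\eta\Big[\int Z_{N,n}(\eta_t)\,\kappa(dt)>a\Big]=-\infty .
$$
\end{corollary}

The classical estimate corresponds to the Lebesgue measure. If $\kappa$
has an atom, the conclusion fails for $\Psi(\zeta)=\zeta_0\zeta_{e_1}$
and small $a$, because each configuration has probability at least
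$e^{-CN^d}$ at a positive time.

\begin{corollary}\label{c:stat}
Under $\mu^N$, the field $R^N$ satisfies a large deviation principle
with speed $N^d$ and rate function $V(\rho_R)+\mc D(R|\rho_R)$ on
$\mc R_0$, and $\infty$ elsewhere. If $d=1$ and
$\rho_\pm:=b(\pm1)$ satisfy $\rho_-<\rho_+$, this equals
$$
\sup_F\int_{-1}^1\Big[\mathsf h(R_u|\nu_{F(u)})
+\log\frac{F'(u)}{[\rho_+-\rho_-]/2}\Big]du ,
$$
where $F$ ranges over the $C^1$ functions with $F'>0$ and
$F(\pm1)=\rho_\pm$.
\end{corollary}

\medskip
\noindent{\it Outline.}
Section \ref{s:lower} bounds from below the probability of reaching a
given configuration in a short time. Section \ref{s:bridge} estimates
the entropy of the conditioned process. Theorem \ref{t:local} is proved
in Section \ref{s:trans}, and the remaining statements in Section
\ref{s:field}.

Throughout, $N$ is large. The dot and $|\cdot|$ denote the scalar
product and the norm of $\bb R^{\Lambda_N}$. We put
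$\theta_x=\log[b_x/(1-b_x)]$. By the choice of $b$,
\begin{equation}\label{theta}
|\theta_y-\theta_x|\le\frac CN\quad(y\sim x),\qquad
\Big|\sum_{y\sim x}(\theta_y-\theta_x)\Big|\le\frac C{N^2}
\quad(x\in\Lambda_N),
\end{equation}
where $y\sim x$ means that $y$ is a neighbor of $x$ in $\Lambda_N$.

\section{Reaching a given configuration}\label{s:lower}

\subsection{A differential inequality}
For $\alpha\in[0,1]^{\Lambda_N}$ and $h\in\bb R^{\Lambda_N}$, let
$\mc H=\mc H^0+\mc H^b$, where
\begin{align*}
\mc H^0(\alpha,h)&=\frac{N^2}2\sum_x\sum_{y\sim x}
 \alpha_x(1-\alpha_y)\big(e^{h_y-h_x}-1\big),\\
\mc H^b(\alpha,h)&=\frac{N^2}2\sum_{x\in\Gamma_N}
 \big[b_x(1-\alpha_x)(e^{h_x}-1)+(1-b_x)\alpha_x(e^{-h_x}-1)\big].
\end{align*}
On configurations,
$\mc H(\eta,h)=e^{-h\cdot\eta}L_Ne^{h\cdot\eta}$. Let
$\mc L(\alpha,w)=\sup_h\{h\cdot w-\mc H(\alpha,h)\}$. Fix
$\zeta\in\Sigma_N$ and define, for $r>0$ and
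$\alpha\in(0,1)^{\Lambda_N}$,
$$
\mc C_r(\alpha)=\inf_h\big\{\log\bb E_\zeta e^{h\cdot\eta_r}
-h\cdot\alpha\big\}.
$$

\begin{lemma}\label{l:cap}
Along any $C^1$ path $\alpha_r$ in $(0,1)^{\Lambda_N}$ we have, for
$r>0$,
$$
\frac d{dr}\,\mc C_r(\alpha_r)\ge-\mc L(\alpha_r,\dot\alpha_r).
$$
\end{lemma}

\begin{proof}
We first recall why the polynomial
$g_r(z)=\bb E_\zeta\prod_xz_x^{\eta_r(x)}$ is stable, that is, nonzero
when all $\operatorname{Im}z_x>0$. The monomial $g_0$ is stable, and the
exchange dynamics preserves stability \cite[Proposition 5.1]{BBL}. The
reservoir dynamics at $x$ multiplies the polynomial by $1-a+az_x$ and
replaces $z_x$ by $(1-a'+a'z_x)/(1-a+az_x)$, for some $0\le a<a'\le1$.
This map preserves the upper half plane. The claim follows from the
Trotter formula and the theorem of Hurwitz. By the Rayleigh inequalities
for stable polynomials \cite{BBL}, for every $h$ distinct sites have
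nonpositive covariance under the probability
$m_h(\eta)\propto p_r(\zeta,\eta)e^{h\cdot\eta}$.

Since $p_r(\zeta,\cdot)>0$, the infimum defining $\mc C_r(\alpha_r)$ is
attained at a unique $h$, for which $m_h$ has mean $\alpha_r$. By the
implicit function theorem this $h$ is $C^1$ in $r$. Hence
\begin{align*}
\frac d{dr}\mc C_r(\alpha_r)
&=E_{m_h}[\mc H(\eta,h)]-h\cdot\dot\alpha_r\\
&=\mc H(\alpha_r,h)-h\cdot\dot\alpha_r
-N^2\sum_{\{x,y\}}\operatorname{Cov}_{m_h}(\eta_x,\eta_y)
\big[\cosh(h_y-h_x)-1\big],
\end{align*}
which is at least $-\mc L(\alpha_r,\dot\alpha_r)$.
\end{proof}

\subsection{Choice of the path}
The mean $\alpha^\zeta_r=\bb E_\zeta\eta_r$ solves
$\dot\alpha=v(\alpha)$, where $v(\alpha)=\nabla_h\mc H(\alpha,0)$. The
map $v$ is affine. Its linear part is $-K$, with $K$ symmetric and
\begin{equation}\label{poinc}
w\cdot Kw=\frac{N^2}2\Big[\sum_{\{x,y\}}(w_x-w_y)^2
+\sum_{x\in\Gamma_N}w_x^2\Big]\ge c\,|w|^2
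\end{equation}
by the Poincar\'e inequality. The operator $-K$ generates the random
walk killed at $|x_1|=N$. By the central limit theorem, the probability
that this walk is killed before time $\delta>0$ is bounded away from
zero, uniformly in $N$ and in the starting point. On killing, the walk
representation of $\alpha^\zeta_r$ takes a value $b_x$. There is
therefore $c_\delta>0$ such that $b$ and all the $\alpha^\zeta_r$,
$r\ge\delta$, take values in $[c_\delta,1-c_\delta]$.

\begin{lemma}\label{l:path}
Let $\delta>0$, $\zeta,\xi\in\Sigma_N$ and $\beta=\alpha^\xi_{2\delta}$.
Then, with $C$ independent of $\delta$,
$$
-\log p_{4\delta}(\zeta,\xi)\le\sum_x\ent(\beta_x)+\theta\cdot(\beta-\xi)
+C\delta N^d+C_\delta\big|e^{-\delta K}(\xi-\zeta)\big|^2 .
$$
\end{lemma}

\begin{proof}
We apply Lemma \ref{l:cap} to the path
$$
\alpha_r=\begin{cases}
(2-r/\delta)\,\alpha^\zeta_r+(r/\delta-1)\,\alpha^\xi_r
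 &\delta\le r\le2\delta,\\
\alpha^\xi_{4\delta-r}&2\delta\le r<4\delta .
\end{cases}
$$
Since $\alpha_\delta$ is the mean of $\eta_\delta$, we have
$\mc C_\delta(\alpha_\delta)=0$. For every $h$,
$$
\limsup_{r\uparrow4\delta}\mc C_r(\alpha_r)
\le\log\bb E_\zeta e^{h\cdot(\eta_{4\delta}-\xi)} .
$$
With $h_x=a(2\xi_x-1)$ and $a\to\infty$, the right side tends to
$\log p_{4\delta}(\zeta,\xi)$. Thus
$$
-\log p_{4\delta}(\zeta,\xi)
\le\int_\delta^{4\delta}\mc L(\alpha_r,\dot\alpha_r)\,dr .
$$

On $[\delta,2\delta]$ we have $\dot\alpha_r=v(\alpha_r)+w_r/\delta$,
where $w_r=e^{-rK}(\xi-\zeta)$. The function $\psi(a)=e^a-1-a$ is
nonnegative and satisfies $\psi(a)+\psi(-a)\ge a^2$. Therefore
$$
\mc H(\alpha_r,h)-h\cdot v(\alpha_r)\ge c_\delta^2\,h\cdot Kh .
$$
By \eqref{poinc}, this interval contributes at most
$C_\delta|w_\delta|^2$.

On $[2\delta,4\delta)$ we have $\dot\alpha=-v(\alpha)$. Put
$\lambda_x=-\ent'(\alpha_x)-\theta_x$, so that
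$e^{\lambda_x}=\alpha_x(1-b_x)/[(1-\alpha_x)b_x]$. Direct substitution
gives
$$
\mc H(\alpha,\lambda-h)=\mc H^0(\alpha,h+\theta)+\mc H^b(\alpha,h).
$$
By $e^a-1\ge a$ and \eqref{theta}, the right side is at least
$$
h\cdot v(\alpha)+\frac{N^2}2\sum_x\alpha_x\sum_{y\sim x}(\theta_y-\theta_x)
\ge h\cdot v(\alpha)-CN^d .
$$
Taking $\lambda-h$ as the variable in the definition of $\mc L$, we get
$\mc L(\alpha,\dot\alpha)\le\lambda\cdot\dot\alpha+CN^d$. The term
$\lambda\cdot\dot\alpha$ is the time derivative of
$-\sum_x\ent(\alpha_x)-\theta\cdot\alpha$, and $\alpha$ goes from
$\beta$ to $\xi$. Integration gives the other three terms of the lemma.
\end{proof}

\begin{proposition}\label{p:lower}
{\rm(i)} For each $t_0>0$ there is $C$ such that
$p_t(\zeta,\xi)\ge e^{-CN^d}$ for all $t\ge t_0$ and all $\zeta,\xi$.

{\rm(ii)} For each $\rho\in\mc M$ and $\e>0$ there is $\delta_0>0$ with
the following property. If $0<\delta\le\delta_0$ and both $\zeta^N$ and
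$\xi^N$ are associated to $\rho$, then
$$
\liminf_{N\to\infty}\frac1{N^d}\log p_{4\delta}(\zeta^N,\xi^N)
\ge-\mc B(\rho)-\e .
$$
\end{proposition}

\begin{proof}
For $t=t_0$, (i) follows from Lemma \ref{l:path}. For larger $t$,
$p_t(\zeta,\xi)$ is an average of the numbers $p_{t_0}(\cdot,\xi)$.

To prove (ii), let $w=\xi^N-\zeta^N$ and $z=e^{-2\delta K}w$. We have
$|z_x|\le1$ and $z\cdot Kz\le|w|^2/\delta\le2N^d/\delta$. The step
functions defined by $z$ are thus relatively compact in $L^2(\Lambda)$,
while those defined by $w$ tend weakly to zero. It follows that
$|e^{-\delta K}w|^2=w\cdot z=o(N^d)$.

Next, for $G\in C^2_c(\Lambda)$, the equation $\dot\alpha=v(\alpha)$
gives
$$
|\langle\pi^N(\beta)-\pi^N(\xi^N),G\rangle|\le C_G\,\delta+o(1).
$$
So, if $\delta$ is small, all limit points of $\pi^N(\beta)$ lie in a
prescribed neighborhood of $\rho$. Since
$\sum_x\ent(\beta_x)=N^d\mc B(\pi^N(\beta))$ and $\mc B$ is upper semi
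continuous, Lemma \ref{l:path} yields (ii).
\end{proof}

\section{The entropy of the conditioned process}\label{s:bridge}

Let $\omega(\zeta)=e^{\theta\cdot\zeta}$, regarded as a measure on
$\Sigma_N$. The boundary dynamics is reversible with respect to
$\omega$. For an exchange,
$$
\omega(\sigma^{x,y}\zeta)/\omega(\zeta)-1
=(\theta_y-\theta_x)(\zeta_x-\zeta_y)+O(N^{-2}).
$$
Summing by parts and using \eqref{theta}, we obtain
\begin{equation}\label{column}
\omega L_N\le CN^d\omega,\qquad\text{hence}\qquad
\sum_\zeta\omega(\zeta)\,p_r(\zeta,\xi)\le e^{CrN^d}\omega(\xi).
\end{equation}

In this section $t$ belongs to a fixed compact subset of $(0,\infty)$.
The constants $C$ depend only on this set, on $b$ and on $d$. Given
$\eta$ and $\xi$, let $\bb Q=\bb P_\eta[\,\cdot\,|\eta_t=\xi]$. The law
of $\eta_{t-r}$ under $\bb Q$ is
\begin{equation}\label{mr}
m_r(\zeta)=\frac{p_{t-r}(\eta,\zeta)\,p_r(\zeta,\xi)}{p_t(\eta,\xi)} .
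\end{equation}
We denote by $\HH(\cdot|\cdot)$ the relative entropy, by
$\Sh(m)=-\sum m\log m$ the Shannon entropy, and set
$$
\mc E(m)=\frac{N^2}2\sum_\zeta\sum_{\{x,y\}}
\Big(\sqrt{m(\sigma^{x,y}\zeta)}-\sqrt{m(\zeta)}\Big)^2 .
$$

\begin{lemma}\label{l:dir}
For all $\eta$ and $\xi$, $\int_0^{t/2}\mc E(m_r)\,dr\le CN^d$.
\end{lemma}

\begin{proof}
For $0<s<t$ write $p=p_t(\eta,\xi)$, $f=p_s(\eta,\cdot)/\omega$,
$g=p_{t-s}(\cdot,\xi)$ and $m=m_{t-s}=\omega fg/p$. Let
$c=c(\zeta,\zeta')$ be the jump rates of $L_N$. The sums below run over
the pairs $(\zeta,\zeta')$, and a prime means evaluation at $\zeta'$.
Under $\bb Q$ the jump rates are $cg'/g$. The forward equation for
$\omega f$ and the backward equation for $g$ give
\begin{align*}
\frac d{ds}E_m\log g
&=\frac1p\sum\omega c\,f\Big[g'\log\frac{g'}g-g'+g\Big],\\
-\frac d{ds}E_m\log f
&=\frac1p\sum\omega c\,g'\Big[f\log\frac f{f'}-f+f'\Big]
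-\frac1p\sum\omega c\,[f'g'-fg].
\end{align*}
The last sum, with its factor $1/p$, equals
$E_m[(\omega L_N)/\omega]$. By \eqref{column} this is at most $CN^d$.
We now use $a\log(a/a')-a+a'\ge(\sqrt a-\sqrt{a'})^2$ and
$$
\big(\sqrt{f'g'}-\sqrt{fg}\big)^2
\le2f\big(\sqrt{g'}-\sqrt g\big)^2+2g'\big(\sqrt{f'}-\sqrt f\big)^2 .
$$
They yield
$$
\sum\omega c\Big(\sqrt{m'/\omega'}-\sqrt{m/\omega}\Big)^2
\le2\frac d{ds}E_m\log\frac gf+CN^d .
$$
For an exchange $|1-\sqrt{\omega/\omega'}|\le C/N$. Hence $\mc E(m)$ is
at most twice the left side plus $CN^d$.

It remains to integrate over $s\in[t/2,t)$. By Proposition
\ref{p:lower}(i), $g/f\le e^{CN^d}$ on this interval, and
$g/f\ge e^{-CN^d}$ at $s=t/2$.
\end{proof}

We shall use the logarithmic Sobolev inequality of Yau \cite{Y}. Let
$\mu$ be the uniform measure on the configurations with a given number
of particles in a cube $B$ of side $\ell$. For every probability density
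$\varphi$ with respect to $\mu$,
\begin{equation}\label{lsi}
E_\mu[\varphi\log\varphi]\le C\ell^2\sum_{\{x,y\}\subset B}
E_\mu\big[(\sqrt{\varphi\circ\sigma^{x,y}}-\sqrt\varphi)^2\big],
\end{equation}
where $C$ depends only on $d$.

\begin{proposition}\label{p:entropy}
Let $\xi^N$ be associated to $\rho$, let $\eta^N$ be arbitrary and let
$t_N\to t\in(0,\infty)$. There are $r_N>0$, $r_N\to0$, such that, for
the measures $m^N=m_{r_N}$ defined by \eqref{mr} with these data,
$$
\lim_{N\to\infty}E_{m^N}\dist(\pi^N(\zeta),\rho)=0,\qquad
\liminf_{N\to\infty}\frac{\Sh(m^N)}{N^d}\ge\mc B(\rho).
$$
\end{proposition}

\begin{proof}
Fix a large number $M$. The constants $C$ do not depend on $M$, and the
estimates hold for $N$ large depending on $M$.

\smallskip\noindent
\emph{Step 1. Choice of the scales.}
The interval $[e^{-M^3}M^{-4},M^{-4}]$ has mass $M^3$ for the measure
$dr/r$. By Lemma \ref{l:dir} it contains a point $r$ such that
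$r\,\mc E(m_r)\le CN^d/M^3$. Put $m=m_r$ and
$\ell=\lfloor M\sqrt r\,N\rfloor$. Then $c(M)\le\ell/N\le1/M$ for some
$c(M)>0$.

Choose disjoint cubes $B\subset\Lambda_N$ of side $\ell$ which cover all
but $CN^d/M$ sites. Their number is bounded uniformly in $N$. Call two
configurations equivalent if they agree outside the cubes and have the
same mean $\zeta_B$ in each cube. Let $\bar m$ be the average of $m$
over each equivalence class. The uniform measure on a class is a product
over the cubes, so \eqref{lsi} and tensorization give
$$
\HH(m|\bar m)\le C(\ell/N)^2\mc E(m)\le CN^d/M .
$$
We have $\Sh(m)=-E_m\log\bar m-\HH(m|\bar m)$, and $\bar m(\zeta)$ is at
most the inverse of the size of the class of $\zeta$. By Stirling's
formula,
\begin{equation}\label{sh}
\Sh(m)\ge E_m\sum_B|B|\,\ent(\zeta_B)-CN^d/M .
\end{equation}

\smallskip\noindent
\emph{Step 2. The block densities are close to those of $\xi^N$.}
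For each cube choose $G_B:\Lambda_N\to[0,1]$ which vanishes outside $B$
and on its inner boundary, and equals $1$ on all but $C|B|/\sqrt M$
sites of $B$. We may require its first and second differences to be
bounded by $C\sqrt M/\ell$ and $CM/\ell^2$ respectively.

Given signs $\e_B=\pm1$, let $G=\sqrt M\sum_B\e_BG_B$. This function
vanishes on $\Gamma_N$. Its first differences are bounded by
$C/(N\sqrt r)$ and its second differences by $C/(N^2r)$. A Taylor
expansion and a summation by parts give $\mc H(\zeta,G)\le CN^d/r$ for
every $\zeta$. Consequently
$\bb E_\zeta e^{G\cdot(\eta_r-\zeta)}\le e^{CN^d}$.

By Proposition \ref{p:lower}(i),
$\HH(\bb Q|\bb P_{\eta^N})=-\log p_{t_N}(\eta^N,\xi^N)\le CN^d$. The
number of choices of the signs is bounded in $N$. The entropy inequality
and the Markov property thus yield
$$
\sqrt M\,E_m\sum_B|G_B\cdot(\xi^N-\zeta)|
=E_{\bb Q}\max_{(\e_B)}G\cdot(\eta_{t_N}-\eta_{t_N-r})\le CN^d .
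$$
Removing the cutoffs, we get
\begin{equation}\label{displ}
E_m\sum_B|B|\,|\zeta_B-\xi^N_B|\le CN^d/\sqrt M .
\end{equation}

\smallskip\noindent
\emph{Step 3. Conclusion.}
For a Lipschitz function $F$ on $\Lambda$, \eqref{displ} and
$\ell/N\le1/M$ give
$$
E_m|\langle\pi^N(\zeta)-\pi^N(\xi^N),F\rangle|\le C_F/\sqrt M .
$$
Since $|\ent(a)-\ent(a')|\le C|a-a'|^{1/2}$, \eqref{displ} also allows
us to replace $\zeta_B$ by $\xi^N_B$ in \eqref{sh}, with an error
$CN^dM^{-1/4}$. As $\ell/N\ge c(M)$, the difference between $\xi^N_B$
and the average of $\rho$ over the rescaled cube tends to zero,
uniformly in $B$. By concavity of $\ent$ we conclude that
$$
\liminf_{N\to\infty}N^{-d}\Sh(m)\ge\mc B(\rho)-CM^{-1/4}.
$$
The proposition follows by letting $M=M_N$ tend to infinity slowly
enough.
\end{proof}

\section{The transition probabilities}\label{s:trans}

We begin with two consequences of Theorem \ref{t:known}. The level sets
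of $I_T(\cdot|\gamma)$ are compact sets of continuous paths, hence
equicontinuous. Moreover, convergence in $D$ to a continuous path is
uniform. It follows that, if $s_N\to s$, then $\pi^N_{s_N}$ and
$\pi^N_s$ are exponentially equivalent. The evaluation at time $s$ is
continuous at every path of finite cost, and a path on $[0,s]$ can be
prolonged at no cost. The contraction principle \cite{DZ} then shows
that, for $s_N\to s>0$,
\begin{equation}\label{marg}
\pi^N_{s_N}\text{ satisfies a large deviation principle with rate
function }V_s(\gamma,\cdot).
\end{equation}

The second consequence is
\begin{equation}\label{usc}
\limsup_{s\uparrow t}V_s(\gamma,\rho)\le V_t(\gamma,\rho).
\end{equation}
Indeed, let $I=I_t(\pi|\gamma)<\infty$ and
$\|G\|^2=\int_0^t\langle\chi(\pi),|\nabla G|^2\rangle$. Write
$J_G(\pi)=l(G)-\frac12\|G\|^2$, where $l$ is linear, so that
$|l(G)|\le\sqrt{2I}\,\|G\|$. For $a>1$ set $\tilde\pi_r=\pi_{ar}$ and
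$\tilde G_r=G_{ar}$ on $[0,t/a]$. An integration by parts gives
$$
J_{\tilde G}(\tilde\pi)=l(G)
-\frac{a-1}{2a}\int_0^t\langle\nabla\pi,\nabla G\rangle
-\frac1{2a}\|G\|^2 .
$$
By the Schwarz inequality,
$I_{t/a}(\tilde\pi|\gamma)\le
\frac a2\big(\sqrt{2I}+(a-1)\sqrt{\mc Q(\pi)}\big)^2$. This tends to $I$
as $a\downarrow1$, which proves \eqref{usc}.

\subsection{Finite times}

\begin{proposition}\label{p:seq}
Let $\eta^N$ and $\xi^N$ be associated to $\gamma$ and $\rho$, and let
$t_N\to t\in(0,\infty)$. Then $U_t(\gamma,\rho)<\infty$ and
$$
\lim_{N\to\infty}\frac1{N^d}\log p_{t_N}(\eta^N,\xi^N)=-U_t(\gamma,\rho).
$$
\end{proposition}

\begin{proof}
\emph{Upper bound.} Let $r_N$ and $m^N$ be given by Proposition
\ref{p:entropy}, and put $q^N=p_{t_N-r_N}(\eta^N,\cdot)$. By \eqref{mr},
\begin{equation}\label{split}
-\log p_{t_N}(\eta^N,\xi^N)
=\HH(m^N|q^N)-E_{m^N}\log p_{r_N}(\zeta,\xi^N).
\end{equation}
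Let $O$ be a closed neighborhood of $\rho$ and
$A=\{\zeta:\pi^N(\zeta)\in O\}$. We have $m^N(A)\to1$ and
$\HH(m^N|q^N)\ge-m^N(A)\log q^N(A)-\log2$. Apply \eqref{marg} and let
$O$ shrink to $\rho$. Since $V_t(\gamma,\cdot)$ is lower semi
continuous,
$$
\liminf_{N\to\infty}N^{-d}\HH(m^N|q^N)\ge V_t(\gamma,\rho).
$$

For the second term of \eqref{split} we use the inequality
$E_mF+\Sh(m)\le\log\sum_\zeta e^{F(\zeta)}$ with
$F(\zeta)=\log[\omega(\zeta)p_{r_N}(\zeta,\xi^N)]$. By \eqref{column},
$$
-E_{m^N}\log p_{r_N}(\zeta,\xi^N)
\ge\Sh(m^N)-E_{m^N}[\theta\cdot(\xi^N-\zeta)]-Cr_NN^d .
$$
By Proposition \ref{p:entropy}, the right side is at least
$N^d\mc B(\rho)-o(N^d)$. This proves the upper bound. Together with
Proposition \ref{p:lower}(i), it shows that $U_t(\gamma,\rho)$ is
finite.

\smallskip\noindent
\emph{Lower bound.} Fix $\e>0$ and a small $\delta>0$. By \eqref{usc} we
may assume that $V_{t-4\delta}(\gamma,\rho)\le V_t(\gamma,\rho)+\e$. By
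\eqref{marg} and a diagonal argument there are $\e_N\to0$ such that the
sets $A_N=\{\zeta:\dist(\pi^N(\zeta),\rho)\le\e_N\}$ satisfy
$$
\liminf_{N\to\infty}\frac1{N^d}\log\bb P_{\eta^N}[\eta_{t_N-4\delta}\in A_N]
\ge-V_t(\gamma,\rho)-\e .
$$
Let $\zeta^N$ minimize $p_{4\delta}(\cdot,\xi^N)$ on $A_N$. This
sequence is associated to $\rho$, and
$$
p_{t_N}(\eta^N,\xi^N)\ge\bb P_{\eta^N}[\eta_{t_N-4\delta}\in A_N]\,
p_{4\delta}(\zeta^N,\xi^N).
$$
Proposition \ref{p:lower}(ii) gives the lower bound
$-U_t(\gamma,\rho)-2\e$.
\end{proof}

\begin{remark}\label{r:rates}
Multiplying the boundary rates by positive constants affects only the
constants in Sections \ref{s:lower} and \ref{s:bridge}. Moreover, the
last proof uses the large deviation principle only for the given
sequence $\eta^N$. Proposition \ref{p:seq} therefore also holds for the
rates of \cite{BDGJL}, when $\gamma$ is bounded away from $0$ and $1$ as
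is assumed there.
\end{remark}

We can now prove Theorem \ref{t:local} on bounded time intervals. Let
$(t_n,\gamma_n,\rho_n)\to(t,\gamma,\rho)$ with $0<t<\infty$. By
Proposition \ref{p:seq} there are $N_n\uparrow\infty$ and configurations
$\eta^n,\xi^n\in\Sigma_{N_n}$, with profiles within $1/n$ of $\gamma_n$
and $\rho_n$, such that
$$
|N_n^{-d}\log p_{t_n}(\eta^n,\xi^n)+U_{t_n}(\gamma_n,\rho_n)|\le1/n .
$$
The proposition, applied along this subsequence, shows that
$U_{t_n}(\gamma_n,\rho_n)\to U_t(\gamma,\rho)$. Thus $U$ is continuous
on $(0,\infty)\times\mc M^2$.

If \eqref{local} failed with $t$ restricted to a compact interval
$[t_0,T]$, we could extract a subsequence of offending triples whose
times and profiles converge. This would contradict Proposition
\ref{p:seq} and the continuity of $U$.

\subsection{The quasi potential}
Large times are handled by an argument of Freidlin--Wentzell type, as in
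\cite{BG}. The continuity of $U_1$ makes it uniform.

\begin{lemma}\label{l:long}
As $T\to\infty$, $V_T(\gamma,\rho)\to V(\rho)$ uniformly on $\mc M^2$.
\end{lemma}

\begin{proof}
By additivity of the cost,
$V_{t+s}(\gamma,\rho)=\inf_\alpha[V_t(\gamma,\alpha)+V_s(\alpha,\rho)]$.
In particular $V_s(\bar\rho,\rho)$ is nonincreasing in $s$. Following
the heat flow up to time $T-1$ shows that $V_T\le A:=\max U_1$ for
$T\ge1$.

Fix $\e>0$. By uniform continuity of $U_1$, there is an open
neighborhood $O$ of $\bar\rho$ such that
\begin{equation}\label{near}
|V_s(\alpha,\rho)-V_s(\bar\rho,\rho)|\le\e,\qquad\alpha\in O,\ \rho\in\mc M,
\end{equation}
for $s=1$. The composition rule extends this to all $s\ge1$. Choose
$T_0$ such that the heat flow maps $\mc M$ into $O$ at time $T_0$. The
function $V_{T_0}=U_{T_0}-\mc B$ is lower semi continuous and positive
on the compact set $\mc M\times(\mc M\setminus O)$. It is thus at least
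some $c>0$ there. Take an integer $n>A/c$ and let $T_1=nT_0+1$.

Let $T\ge T_0+T_1$. An optimal path for $V_T(\gamma,\rho)$ lies in $O$
at one of the times $T-1-jT_0$, $0\le j<n$, since otherwise its cost
would be at least $nc>A$. By \eqref{near} and monotonicity,
$V_T(\gamma,\rho)\ge V_{T_1}(\bar\rho,\rho)-\e$. Following the heat flow
up to time $T_0$ and using \eqref{near} again, we also get
$V_T(\gamma,\rho)\le V_{T_1}(\bar\rho,\rho)+\e$.

Taking $\gamma=\bar\rho$ and $T\to\infty$ in these bounds gives
$|V(\rho)-V_{T_1}(\bar\rho,\rho)|\le\e$. Hence
$|V_T(\gamma,\rho)-V(\rho)|\le2\e$ for all $T\ge T_0+T_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
By Lemma \ref{l:long}, $U_T\to U_\infty$ uniformly, so $U$ is continuous
also at $t=\infty$. Given $\e>0$, choose $T$ such that $|V_t-V|\le\e$
for all $t\ge T$. We have already proved \eqref{local} on $[t_0,T]$. For
$T\le t\le\infty$, $p_t(\eta,\xi)$ is an average of the numbers
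$p_T(\zeta,\xi)$, $\zeta\in\Sigma_N$. The expression in \eqref{local} is
therefore at most $2\e+o(1)$ for these times.
\end{proof}

\section{Deviations from local equilibrium}\label{s:field}

\subsection{Counting configurations}
We write $a_N(W)\approx a$ if both $\liminf_NN^{-d}\log a_N(W)$ and
$\limsup_NN^{-d}\log a_N(W)$ tend to $a$ as the neighborhood $W$ shrinks
to the point under consideration. For $\rho\in\mc M$ and $R\in\mc R_0$,
\begin{equation}\label{count}
\#\{\xi:\pi^N(\xi)\in W\}\approx\mc B(\rho),\qquad
\#\{\xi:R^N(\xi)\in W\}\approx\int_\Lambda\ent(R_u)\,du .
\end{equation}
If $R\notin\mc R_0$, the second set is empty for $W$ small and $N$
large.

These are equilibrium facts. The first follows from Stirling's formula.
For the second, cut $\Lambda$ into cubes $A$ of side $1/n$ and let $R^A$
be the average of $R_u$ over $A$. By the large deviation principle for
independent spins \cite{C,FO,O}, the number of configurations whose
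empirical field in each $A$ is close to $R^A$ has exponent
$\sum_A|A|\,\ent(R^A)$. This sum equals $\int\ent(R_u)\,du$, because the
entropy per site is affine. For fixed $n$ and $W$ small, the condition
$R^N(\xi)\in W$ implies such closeness. For fixed $W$ and $n$ large, it
is implied by it.

\subsection{The large deviation principle}

\begin{proof}[Proof of Theorem \ref{t:field}]
We start with (a). The sequence $\pi^N$ is exponentially tight, since it
satisfies a large deviation principle with compact level sets on a
Polish space, and $\mc R$ is compact. By \cite[Theorem 4.1.11 and Lemma
1.2.18]{DZ}, it is enough to show that at each point
$(\pi,R_1,\dots,R_k)$ the probability of a neighborhood is $\approx$
minus the announced rate. If $I_T(\pi|\gamma)=\infty$, this follows from
Theorem \ref{t:known}. We thus assume that $\pi$ has finite cost.

Let $\mathbf s=\{s_1<\dots<s_n\}\subset(0,T]$ contain $T$ and all the
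$t_i$, and let $s_0=0$. Put $s_j^N=t_i^N$ if $s_j=t_i$, and $s_j^N=s_j$
otherwise. Suppose that $A_j^N\subset\Sigma_N$ consists of
configurations whose profiles are within $\e$ of $\pi_{s_j}$. By the
Markov property and Theorem \ref{t:local},
\begin{equation}\label{cyl}
\bb P_{\eta^N}\big[\eta_{s^N_j}\in A_j^N\ \forall j\big]
=e^{o(N^d)}\prod_{j=1}^n|A_j^N|\,
e^{-N^dU_{s_j-s_{j-1}}(\pi_{s_{j-1}},\pi_{s_j})},
\end{equation}
where $o(N^d)/N^d$ vanishes as $N\to\infty$ and then $\e\to0$.

Consider the event $E_{\mathbf s}$ that each $\pi^N_{s_j^N}$ is close to
$\pi_{s_j}$ and each $R^N_{t_i^N}$ is close to $R_i$. If $R^N(\xi)$ is
close to $R\in\mc R_0$, then $\pi^N(\xi)$ is close to $\rho_R$. So
\eqref{count} and \eqref{cyl} give
\begin{equation}\label{fd}
\bb P_{\eta^N}[E_{\mathbf s}]\approx-I_{\mathbf s}(\pi)
-\sum_i\mc D(R_i|\pi_{t_i}),\qquad
I_{\mathbf s}(\pi):=\sum_jV_{s_j-s_{j-1}}(\pi_{s_{j-1}},\pi_{s_j}).
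\end{equation}

By additivity, $I_{\mathbf s}(\pi)\le I_T(\pi|\gamma)$. Moreover,
$I_{\mathbf s}(\pi)$ is the cost of a path, made of optimal pieces,
which agrees with $\pi$ on $\mathbf s$. As $\mathbf s$ increases to a
dense set, these paths stay in a compact level set and converge to
$\pi$. By lower semi continuity,
$I_{\mathbf s}(\pi)\to I_T(\pi|\gamma)$.

Since $\pi$ is continuous, a small enough neighborhood of
$(\pi,R_1,\dots,R_k)$ forces $E_{\mathbf s}$. The upper bound follows
from \eqref{fd}.

For the lower bound, let $O\ni\pi$ be open in $D$ and let $A>0$. The
compact sets
$$
\big\{\pi'\notin O:\ I_T(\pi'|\gamma)\le A,\
\dist(\pi'_s,\pi_s)\le\e\ \text{ for all }s\in\mathbf s\big\}
$$
decrease to the empty set as $\mathbf s$ becomes dense and $\e\to0$, so
one of them is empty. Use this $\mathbf s$, and define $E_{\mathbf s}$
with neighborhoods of radius less than $\e/2$. Theorem \ref{t:known} and
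the exponential equivalence noted before \eqref{marg} give
$$
\limsup_{N\to\infty}N^{-d}\log
\bb P_{\eta^N}[E_{\mathbf s},\ \pi^N\notin O]\le-A .
$$
For $A$ large this is negligible compared with \eqref{fd}. Since
$I_{\mathbf s}(\pi)\le I_T(\pi|\gamma)$, the lower bound follows.

For (b), the conditioning event has probability at least $e^{-CN^d}$.
Exponential tightness is thus preserved, and paths of infinite cost have
infinite rate. So do paths with $\pi_T\ne\rho$. At the other points,
repeat the argument with $A_n^N=\{\xi^N\}$ in \eqref{cyl}. The exponent
in \eqref{fd} becomes $-I_{\mathbf s}(\pi)-\mc B(\rho)$. Dividing by
$p_T(\eta^N,\xi^N)$ adds $V_T(\gamma,\rho)+\mc B(\rho)$ to it.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{c:sup}]
The lower bound follows from Theorem \ref{t:field}(a) and Varadhan's
lemma, applied at fixed times $t_i\in\mc J_i$.

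For the upper bound, place in each $\mc J_i$ a grid of mesh $N^{-3}$
containing its left endpoint. The number of jumps in a mesh interval is
dominated by a Poisson variable of mean $CN^{d-1}$. The probability that
some mesh interval contains more than $\e N^d$ jumps is therefore
super--exponentially small. Changing $2\e N^d$ sites changes
$\Phi_i(R^N)$ by an amount that vanishes with $\e$, uniformly in the
configuration. We may thus replace each supremum by a maximum over the
grid.

The exponential of a maximum is bounded by the sum of the exponentials,
and this sum has $O(N^{3k})$ terms. Let $(t_1^N,\dots,t_k^N)$ index the
term with the largest expectation. Along a subsequence
$t_i^N\to t_i\in\mc J_i$, and these limits are distinct and positive.
Theorem \ref{t:field}(a) and Varadhan's lemma conclude the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:super}]
Here $o(N^d)$ refers to the limit $N\to\infty$ followed by $n\to\infty$.
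Let $\bar\xi\in[0,1]^{\Lambda_N}$ be equal to $\xi_B$ on each block $B$,
and let $\nu_{\bar\xi}$ be the product measure with these marginals. The
profiles $\pi^N(\xi)$ and $\pi^N(\bar\xi)$ are uniformly close. Fix
$\delta>0$. Theorem \ref{t:local} and the bound $U_t\ge\mc B$ give,
uniformly in $t\ge\delta$, $\zeta$ and $\xi$,
$$
p_t(\zeta,\xi)\le e^{o(N^d)}e^{-N^d\mc B(\pi^N(\bar\xi))}
=e^{o(N^d)}\nu_{\bar\xi}(\xi).
$$
The vector $\bar\xi$ takes polynomially many values. Fix one of them and
fix the signs in the absolute values defining $Z_{N,n}$. We are left
with a function of independent variables which has bounded differences
and mean $o(N^d)$. The Azuma--Hoeffding inequality yields
\begin{equation}\label{subg}
\sup_{t\ge\delta}\max_\zeta\bb E_\zeta e^{\lambda N^dZ_{N,n}(\eta_t)}
\le e^{C\lambda^2N^d+o(N^d)},\qquad\lambda>0,
\end{equation}
where $C$ depends only on $\Psi$ and $d$.

Split $[0,T]$ into $2k$ consecutive intervals of $\kappa$--measure
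$1/(2k)$, and let $\delta>0$ be the shortest length. The first interval
contributes at most $C/k$ to $\int Z_{N,n}\,d\kappa$. Separate the other
intervals into even and odd ones by the Schwarz inequality. Within each
class, Jensen's inequality replaces the integral over an interval by the
value at one time in it. These times are at distance at least $\delta$
from each other and from $0$. The Markov property and \eqref{subg}, with
$\lambda/k$ in place of $\lambda$, then give
$$
\limsup_{n\to\infty}\limsup_{N\to\infty}\frac1{N^d}\log\max_\eta\bb E_\eta
\exp\Big\{\lambda N^d\!\int Z_{N,n}(\eta_t)\,\kappa(dt)\Big\}
\le\frac{C(\lambda+\lambda^2)}k .
$$
Let $k\to\infty$, apply Chebyshev's inequality, and let
$\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:stat}]
By Theorem \ref{t:local} with $t=\infty$ and by \eqref{count}, at each
$R\in\mc R_0$,
$$
\mu^N[R^N\in W]\approx\int_\Lambda\ent(R_u)\,du-U_\infty(\rho_R,\rho_R)
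=-V(\rho_R)-\mc D(R|\rho_R).
$$
Since $\mc R$ is compact, this proves the first statement.

For $d=1$, the functional $I_T$ is the one of \cite{BDGJL}, as noted in
\cite[Section 2]{BLM}. By \cite[Theorem 2.2]{BDGJL},
$$
V(\rho)=\sup_F\int_{-1}^1\Big[\rho\log\frac\rho F
+(1-\rho)\log\frac{1-\rho}{1-F}
+\log\frac{F'}{[\rho_+-\rho_-]/2}\Big]du .
$$
For $\rho=\rho_R$, adding $\mathsf h(R_u|\nu_{\rho(u)})$ to the first
two terms of the integrand gives $\mathsf h(R_u|\nu_{F(u)})$.
\end{proof}

\end{document}
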